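\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\op}{\overline{\partial}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\f}{\varphi}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the well-posedness of the balanced flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bedulli and Vezzoni extended the Calabi flow to balanced metrics. Using the Nash-Moser theorem, they showed that their flow has a unique short-time solution, which stays in the initial Bott-Chern class and is the Calabi flow when the initial metric is K\"ahler. We give a short proof of this result. Adding one fixed linear operator makes the equation strongly parabolic, and one integration by parts shows that the added term vanishes along the solution. Neither the Nash-Moser theorem nor Hodge theory is needed.
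\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $M$ be a compact complex manifold of dimension $n\geq 2$. A Hermitian metric on $M$ with fundamental form $\omega$ is determined by the positive $(n-1,n-1)$-form
$$
\f=*\omega=\frac{\omega^{n-1}}{(n-1)!}\,.
$$
Following Michelsohn \cite{M}, the metric is called \emph{balanced} when $d\f=0$. In this case $\f$ has a class in the Bott-Chern cohomology $\ker d/\operatorname{Im}\p\op$.

K\"ahler metrics are balanced, and they can be deformed within their class by the \emph{Calabi flow}
\begin{equation}\label{calabi}
\p_t\omega=i\p\op s\,,\qquad \omega(0)=\omega_0\,,
\end{equation}
where $s$ is the scalar curvature (see e.g. \cite{chen}). In \cite{BV} Bedulli and Vezzoni proposed the following counterpart for balanced metrics:
\begin{equation}\label{theflow}
\begin{cases}
\p_t\f=i\p\op*(\rho\wedge*\f)+(n-1)\Delta_{BC}\f\\
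d\f=0\\
\f(0)=\f_0\,.
\end{cases}
\end{equation}
The Hodge operator $*$, the Chern-Ricci form $\rho$ and the Bott-Chern Laplacian
\begin{equation}\label{BC}
\Delta_{BC}=\p\op\,\op^*\p^*+\op^*\p^*\p\op+\op^*\p\p^*\op+\p^*\op\,\op^*\p+\op^*\op+\p^*\p
\end{equation}
all refer to the evolving metric. The purpose of this note is to give a short proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{BV}}]\label{main}
For every closed positive $(n-1,n-1)$-form $\f_0$ on $M$, problem \eqref{theflow} has a unique solution $\f(t)$ on a maximal interval $[0,\epsilon)$, $0<\epsilon\leq\infty$, and $\f(t)$ lies in the Bott-Chern class of $\f_0$. If the metric $\omega_0$ determined by $\f_0$ is K\"ahler, then the metrics $\omega(t)$, $t\in[0,\epsilon)$, are K\"ahler and form the maximal solution of the Calabi flow \eqref{calabi}.
\end{theorem}

Here and below all data are smooth, and solutions are smooth up to $t=0$.

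\medskip
The difficulty is that \eqref{theflow} is parabolic only in the direction of closed forms. The proof in \cite{BV}, modelled on the work of Bryant and Xu \cite{BryantXu} in $G_2$-geometry, therefore applies the Nash-Moser theorem in a space of $\p\op$-exact forms. It needs the ellipticity of the Bott-Chern and Aeppli Laplacians, the Hodge decomposition and the Green operator of the latter, and tame estimates for families of fourth order parabolic systems. The stability theory of \cite{BVstab} builds on that proof, and we know of no other. In the $G_2$ case a shorter argument is given in \cite{BVrem}. It quotes Hamilton's theorem on integrability conditions \cite[Theorem 5.1]{positive}, which concerns second order equations and is itself proved by the Nash-Moser method.

We work instead with all positive forms, closed or not, and solve
\begin{equation}\label{idea}
\p_t\f=i\p\op*\big(\rho\wedge\omega+(n-1)\,i\p\op\omega\big)-\kappa\,(\delta d)^2\f\,.
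\end{equation}
Here $\delta$ is the $(n-1,n-1)$-component of the codifferential of the \emph{initial} metric and $\kappa$ is a constant. On closed forms \eqref{idea} is the equation in \eqref{theflow}. For $\kappa$ large it is strongly parabolic at $\f_0$. Along its solution $d\f$ satisfies the linear equation $\p_t(d\f)=-\kappa(d\delta)^2d\f$, so the $L^2$-norm of $d\f$ cannot increase and $\f$ stays closed. The only existence theorem we quote is thus the classical one for strongly parabolic systems, which is already needed to start the Calabi flow.

Several ideas in this argument have a history. Replacing the Nash-Moser theorem by a strongly parabolic modification of the equation goes back to DeTurck \cite{DeTurck}, although our extra term does not come from a gauge group. In the proof of \cite[Theorem 5.1]{positive} Hamilton adds the integrability operator, composed with its adjoint, to the \emph{linearized} equation. We freeze such a term and add a power of it to the nonlinear equation. For the modified Laplacian coflow, which has order two, Dwivedi and Pindiprolu \cite[section 4.5]{DP} also solve a parabolic equation on all forms and recover closedness afterwards. Finally, the K\"ahler statement is deduced from uniqueness, as in \cite{BV}.

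\medskip
Section \ref{prel} contains two identities of Hermitian geometry. In sections \ref{flows} and \ref{proofgeneral} we state and prove the argument above as a general criterion. In section \ref{proofmain} we apply it to \eqref{theflow}. No result of \cite{BV} is used.

\section{Preliminaries on Hermitian metrics}\label{prel}

\subsection{An algebraic identity}
We write $\omega^{[k]}=\omega^k/k!$ and $\omega^{[-1]}=0$. In suitable bases the map $\omega\mapsto\f=\omega^{[n-1]}$ sends a positive Hermitian matrix to its cofactor matrix. It is therefore a diffeomorphism from the positive $(1,1)$-forms onto an open subset $\Lambda^{n-1,n-1}_+$ of the bundle $\Lambda_\R^{n-1,n-1}$ of real $(n-1,n-1)$-forms (see \cite{M}).

Given a unitary $(1,0)$-coframe $e^1,\dots,e^n$ at a point, put $\theta_j=i\,e^j\wedge\bar e^j$, and let $\theta_J=\bigwedge_{j\in J}\theta_j$ for $J\subseteq\{1,\dots,n\}$. The forms $\theta_J$ are orthonormal and
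$$
\omega^{[k]}=\sum_{|J|=k}\theta_J\,,\qquad *\theta_J=\theta_{J^c}\,.
$$
For real forms of equal degree $\alpha\wedge*\beta=\langle\alpha,\beta\rangle\,\omega^{[n]}$, and $*^2=1$ in even degree. The trace of a real $(1,1)$-form is $\tr\eta=\langle\eta,\omega\rangle$.

\begin{lemma}\label{star}
If $\eta$ is a real $(1,1)$-form and $0\leq k\leq n-1$, then
$$
*(\eta\wedge\omega^{[k]})=(\tr\eta)\,\omega^{[n-k-1]}-\eta\wedge\omega^{[n-k-2]}\,.
$$
\end{lemma}
\begin{proof}
By diagonalizing $\eta$ and using linearity we may assume $\eta=\theta_1$. Then each side is the sum of the $\theta_J$ with $|J|=n-k-1$ and $1\notin J$.
\end{proof}

\subsection{The Chern-Ricci form and the Bott-Chern Laplacian}
From now on $D$ denotes the real operator $i\p\op$. In holomorphic coordinates $\rho=-D\log\det(g_{j\bar k})$. Hence $\rho$ is closed, and a variation $\dot\omega$ of the metric produces the variation
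\begin{equation}\label{rhodot}
\dot\rho=-D(\tr\dot\omega)\,.
\end{equation}
The scalar curvature is normalized as $s=\tr\rho$.

\begin{lemma}\label{closedBC}
If $d\f=0$, then $\Delta_{BC}\f=D*D\omega$.
\end{lemma}
\begin{proof}
Since $\p\f=\op\f=0$, only the first summand of \eqref{BC} survives, so $\Delta_{BC}\f=DD^*\f$. For every real $(n-2,n-2)$-form $\alpha$, Stokes' theorem gives
$$
\int_M\langle D\alpha,\f\rangle\,\omega^{[n]}=\int_M D\alpha\wedge\omega=\int_M\alpha\wedge D\omega=\int_M\langle\alpha,*D\omega\rangle\,\omega^{[n]}\,.
$$
Thus $D^*\f=*D\omega$.
\end{proof}

\section{Flows with a linear constraint}\label{flows}

\subsection{Strongly parabolic systems}
In this section and the next, $M$ is any compact Riemannian manifold without boundary and $E$ is a real vector bundle over $M$. The symbol of a linear differential operator $Q=\sum_{|\alpha|\leq r}a_\alpha\p^\alpha$ of order $r$ is
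$$
\sigma_Q(\xi)=\sum_{|\alpha|=r}a_\alpha\xi^\alpha\,,\qquad \xi\in T^*M\,.
$$
Symbols are multiplicative, and the formal adjoint of $Q$ has symbol $(-1)^r\sigma_Q(\xi)^*$.

Let $L\colon\U\to C^\infty(M,E)$ be a nonlinear differential operator of order $2m$. By this we mean that $\U$ consists of the smooth sections of $E$ whose $2m$-jets lie in a given open set of jets, and that $L(u)(x)$ is a smooth function of the $2m$-jet of $u$ at $x$. We write $L_{*|u}$ for the linearization of $L$ at $u$ and consider, for $u_0\in\U$, the problem
\begin{equation}\label{flow}
\p_tu=L(u)\,,\qquad u(0)=u_0\,.
\end{equation}
The operator $L$ is \emph{strongly elliptic at $u$} if, for some metric on $E$,
\begin{equation}\label{LH}
(-1)^m\langle\sigma_{L_{*|u}}(\xi)v,v\rangle<0
\end{equation}
for all $x\in M$ and all nonzero $\xi\in T_x^*M$ and $v\in E_x$.

\begin{theorem}\label{classical}
If $L$ is strongly elliptic at $u_0$, then \eqref{flow} has a solution on some interval $[0,T]$ with $T>0$, and any two solutions agree near $t=0$.
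\end{theorem}

This is the standard local existence theorem for strongly parabolic systems, a consequence of the linear Schauder estimates and the contraction principle. We refer to \cite{Eidelman,Lunardi} for the classical theory, to \cite[Theorem 1.1]{Huang} for a complete proof in this formulation, and to \cite{BGIM} for a semigroup approach on manifolds. For the uniqueness clause, recall that the difference $w=u'-u$ of two solutions satisfies, for small $t$, the linear strongly parabolic system $\p_tw=\big(\int_0^1L_{*|u+\tau w}\,d\tau\big)w$. G\aa rding's inequality then gives $\frac{d}{dt}\|w\|^2_{L^2}\leq c\,\|w\|^2_{L^2}$, whence $w=0$. In the proof of theorem \ref{main} only quasilinear operators of order four occur.

\subsection{The criterion}
In the presence of a linear constraint it is enough to check \eqref{LH} on a subspace.

\begin{theorem}\label{general}
Let $L$ be as above, let $F$ be a second vector bundle over $M$, and let $C\colon C^\infty(M,E)\to C^\infty(M,F)$ be a linear differential operator of order one. Suppose that for every $u\in\U$
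\begin{enumerate}
\item[1.] $C(L(u))=0$;
\item[2.] there is a metric on $E$, possibly depending on $u$, such that \eqref{LH} holds whenever $\xi\neq0$ and $0\neq v\in\ker\sigma_C(\xi)$.
\end{enumerate}
Then for every $u_0\in\U$ problem \eqref{flow} has a solution on an interval $[0,\epsilon)$, $0<\epsilon\leq\infty$, of which every other solution is a restriction.
\end{theorem}

The hypotheses are modelled on Hamilton's integrability condition, in the form recalled in \cite{BVrem}. They differ from those of the criterion \cite[Theorem 3.2]{BV}, whose role theorem \ref{general} takes over here.

\section{Proof of theorem \ref{general}}\label{proofgeneral}
Fix on $E$ the metric given by hypothesis 2 at $u_0$, fix any metric on $F$, and let $C^*$ be the resulting formal adjoint of $C$. None of these depends on time. For $\kappa>0$ consider
\begin{equation}\label{penalized}
\p_tu=L_\kappa(u):=L(u)-\kappa\,(C^*C)^m(u-u_0)\,,\qquad u(0)=u_0\,.
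\end{equation}

\begin{lemma}\label{same}
Problems \eqref{flow} and \eqref{penalized} have the same solutions.
\end{lemma}
\begin{proof}
It suffices to show that $w=C(u-u_0)$ vanishes along any solution of either problem. In both cases $w(0)=0$. Along \eqref{flow}, hypothesis 1 gives $\p_tw=0$. Along \eqref{penalized} it gives $\p_tw=-\kappa(CC^*)^mw$. Now $(CC^*)^m=R^*R$, where $R=\cdots C^*CC^*$ has $m$ alternating factors. Therefore
$$
\frac{d}{dt}\|w\|_{L^2}^2=-2\kappa\,\|Rw\|_{L^2}^2\leq0\,,
$$
and again $w=0$.
\end{proof}

\begin{lemma}\label{large}
For $\kappa$ large enough, $L_\kappa$ is strongly elliptic at $u_0$.
\end{lemma}
\begin{proof}
We use the compactness argument of Finsler's lemma on quadratic forms. Let $K$ be the compact set of pairs $(\xi,v)\in T_x^*M\times E_x$, $x\in M$, with $|\xi|=|v|=1$. On $K$ consider the continuous functions
$$
q=(-1)^m\langle\sigma_{L_{*|u_0}}(\xi)v,v\rangle\,,\qquad
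p=\big\langle\big(\sigma_C(\xi)^*\sigma_C(\xi)\big)^mv,v\big\rangle\,.
$$
Since $C^*C$ has symbol $-\sigma_C(\xi)^*\sigma_C(\xi)$, we need $q-\kappa p<0$ on $K$. We have $p\geq0$, with equality exactly when $\sigma_C(\xi)v=0$, and at such points $q<0$ by hypothesis 2. Hence the open sets $\{q-\kappa p<0\}$ increase with $\kappa$ and cover $K$. By compactness one of them is all of $K$.
\end{proof}

By theorem \ref{classical} and the two lemmas, for every $u_0\in\U$ problem \eqref{flow} has a short-time solution, and any two solutions agree near $t=0$. If two solutions agree on $[0,t_1]$ and are both defined beyond $t_1$, the same statement for the initial datum $u(t_1)$ shows that they agree a little longer. By continuity they agree on their whole common interval. The union of all solutions is then the required maximal solution, and its interval is open on the right by short-time existence. \qed

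\section{Proof of theorem \ref{main}}\label{proofmain}
Let $E=\Lambda_\R^{n-1,n-1}$ and $\U=C^\infty(M,\Lambda^{n-1,n-1}_+)$. For $\f\in\U$, not necessarily closed, set
$$
\Gamma(\f)=*\big(\rho\wedge\omega+(n-1)D\omega\big)\,,\qquad L(\f)=D\,\Gamma(\f)\,.
$$
Thus $\Gamma(\f)$ is a real $(n-2,n-2)$-form and $L\colon\U\to C^\infty(M,E)$ has order four. Every solution of
\begin{equation}\label{reduced}
\p_t\f=L(\f)\,,\qquad\f(0)=\f_0
\end{equation}
satisfies
$$
\f(t)=\f_0+i\p\op\int_0^t\Gamma(\f(\tau))\,d\tau\,,
$$
so it is closed and lies in the Bott-Chern class of $\f_0$. By lemma \ref{closedBC}, $L$ coincides on closed forms with the right hand side of \eqref{theflow}. Hence \eqref{theflow} and \eqref{reduced} have the same solutions.

We apply theorem \ref{general} to \eqref{reduced}, with $m=2$, $F=\Lambda^{2n-1}$ and $C=d$. Hypothesis 1 holds because $dD=0$. Since $\sigma_d(\xi)\psi=\xi\wedge\psi$, hypothesis 2 is the content of the next lemma.

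\begin{lemma}\label{symbol}
Let $\f\in\U$, $0\neq\xi\in T^*_xM$ and $\psi\in E_x$. If $\xi\wedge\psi=0$, then in the metric determined by $\f$
$$
\langle\sigma_{L_{*|\f}}(\xi)\psi,\psi\rangle\leq-\tfrac14|\xi|^4|\psi|^2\,.
$$
\end{lemma}
\begin{proof}
First let $\psi$ be an arbitrary variation of $\f$, and let $\eta$ be the corresponding variation of $\omega$, so that $\psi=\eta\wedge\omega^{[n-2]}$. Put $a=\tr\eta$ and $h=*\psi$. Lemma \ref{star} with $k=n-2$ gives
\begin{equation}\label{h}
h=a\,\omega-\eta\,,\qquad\tr h=(n-1)\,a\,.
\end{equation}
Varying the operator $*$ or the undifferentiated factor $\omega$ in $\Gamma$ produces no derivatives of $\psi$. So by \eqref{rhodot}
$$
L_{*|\f}(\psi)=D*\big(-Da\wedge\omega+(n-1)D\eta\big)+\text{terms of order at most two}\,.
$$
By homogeneity we may assume $|\xi|^2=2$, and we choose a unitary coframe at $x$ with $\xi=e^1+\bar e^1$. Then $\sigma_D(\xi)$ is the wedge product with $\theta_1$. Substituting $\eta=a\omega-h$, we obtain
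\begin{equation}\label{sigma}
\sigma_{L_{*|\f}}(\xi)\psi=\theta_1\wedge*\beta\,,\qquad
\beta=\theta_1\wedge\big((n-2)\,a\,\omega-(n-1)\,h\big)\,.
\end{equation}
Wedging with $*\psi=h$ yields
$$
\langle\sigma_{L_{*|\f}}(\xi)\psi,\psi\rangle=\langle\theta_1\wedge h,\beta\rangle\,.
$$

Now suppose $\xi\wedge\psi=0$. Comparing bidegrees, we get $e^1\wedge\psi=\bar e^1\wedge\psi=0$. So every monomial of $\psi$ contains $e^1\wedge\bar e^1$, and $h=*\psi$ involves neither $e^1$ nor $\bar e^1$. After a unitary change of $e^2,\dots,e^n$ we have $h=\sum_{j=2}^n\lambda_j\theta_j$, with $\sum\lambda_j=(n-1)a$ by \eqref{h}. The forms $\theta_1\wedge\theta_j$, $j\geq2$, are orthonormal, and therefore
$$
\langle\theta_1\wedge h,\beta\rangle
=\frac{n-2}{n-1}\Big(\sum_{j=2}^n\lambda_j\Big)^2-(n-1)\sum_{j=2}^n\lambda_j^2
\leq-\sum_{j=2}^n\lambda_j^2=-|\psi|^2
$$
by the Cauchy-Schwarz inequality.
\end{proof}

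This proves the first assertion of theorem \ref{main}. Let $\f(t)$, $t\in[0,\epsilon)$, be the maximal solution and let $\omega(t)$ be the corresponding metrics.

\medskip
Assume now that $\omega_0$ is K\"ahler. For any K\"ahler metric we have $D\omega=0$, so lemma \ref{star} with $k=1$ gives $\Gamma(\f)=s\,\omega^{[n-2]}-\rho\wedge\omega^{[n-3]}$. Since $\omega$ and $\rho$ are closed,
$$
L(\f)=Ds\wedge\omega^{[n-2]}\,.
$$
On the other hand $\p_t\f=\p_t\omega\wedge\omega^{[n-2]}$ along any family of metrics. Hence every solution of the Calabi flow \eqref{calabi} gives a solution of \eqref{reduced}, and by uniqueness it is a restriction of $\omega(t)$.

The Calabi flow does have a short-time solution, namely $\omega_0+Df$, where
$$
\p_tf=s(\omega_0+Df)\,,\qquad f(0)=0\,.
$$
Indeed, by \eqref{rhodot} the linearization of the right hand side at $f=0$ has principal part $v\mapsto-\tr D(\tr Dv)$. Its symbol is $-\frac14|\xi|^4$, so theorem \ref{classical} applies.

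It follows that $\omega(t)$ is K\"ahler and solves \eqref{calabi} on some interval $[0,t_1)$ with $0<t_1\leq\epsilon$, and we take $t_1$ as large as possible. If $t_1<\epsilon$, then $\omega(t_1)$ is K\"ahler by continuity, and the same argument started at $\omega(t_1)$ contradicts the choice of $t_1$. So $t_1=\epsilon$, and $\omega(t)$ is the maximal solution of the Calabi flow. \qed

\begin{rem}
Theorem \ref{general} does not require $Cu_0=0$. Hence \eqref{reduced} has a unique maximal solution for every initial Hermitian metric, balanced or not, and $d\f$ is constant in time along it.
\end{rem}

\begin{rem}
By \eqref{sigma} the symbol of $L_{*|\f}$ takes values in the proper subspace $\{\psi:\xi\wedge\psi=0\}$, so theorem \ref{classical} does not apply to \eqref{reduced} directly. For $|\xi|^2=2$ the symbol acts on this subspace as $-(n-1)$ when $\sum\lambda_j=0$, and as $-1$ when $\lambda_2=\dots=\lambda_n$. The second eigenvalue is that of the Calabi flow. Formula (5.1) in the arXiv version of \cite{BV} gives $-(n-1)$ in both cases, and so needs a correction for $n\geq3$. The reason is that $\langle\f,\dot\f\rangle$ is identified there with $\langle\omega,\dot\omega\rangle$, while \eqref{h} shows that they differ by the factor $n-1$. As the proof above shows, the statement of theorem \ref{main} is not affected.
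\end{rem}

\end{document}
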